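\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\R}{\mathcal{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Intersection cohomology of proper algebraic spaces and the failure of the Lefschetz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the hard Lefschetz theorem, the even and the odd intersection Betti numbers of a projective variety do not decrease up to the middle degree. For simplicial toric varieties this remains true when projectivity is weakened to completeness. We show that properness alone does not suffice in general. Starting from a smooth toric fourfold, we construct a normal proper algebraic space over $\C$ whose even intersection Betti numbers are $1,3,2,3,1$. It is quasi-projective outside a single point, and at that point it has a toric singularity. In every dimension at least five the failure can be arbitrarily large.
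\end{abstract}

\section{Introduction}

Most of the theory of perverse sheaves makes no use of an ample line bundle. Duality, purity and the decomposition theorem need only properness \cite{BBD}. On a smooth toric variety, S.~Guminov's description of perverse sheaves as modules over an algebra, and his comparison of their derived category with the constructible one, hold whether or not the fan comes from a polytope \cite{Guminov}. The main exception is the hard Lefschetz theorem. Its numerical consequence, the \emph{Lefschetz inequalities}
\begin{equation}\label{eq_lefschetz}
\dim \IH^{i-2}(X)\leqslant \dim \IH^{i}(X),\qquad i\leqslant \dim X,
\end{equation}
nevertheless makes sense for any proper $X$, and one may ask whether it always holds.

The best evidence comes from toric geometry. R.~Stanley used \eqref{eq_lefschetz} for projective toric varieties to bound the face numbers of polytopes \cite{Stanley80}, and he made a conjecture that implies \eqref{eq_lefschetz} for all complete toric varieties \cite{Stanley87}. For simplicial fans this is now a theorem, by the work of K.~Adiprasito \cite{Adiprasito} and of S.~Papadakis and V.~Petrotou \cite{PP}. Outside toric geometry, the hard Lefschetz theorem itself is known to fail: there are Moishezon threefolds whose cubic form on $H^2$ vanishes identically \cite{Oguiso}. These threefolds are flops of projective ones, so their Betti numbers still satisfy \eqref{eq_lefschetz}. We know of no earlier example of a proper algebraic space violating \eqref{eq_lefschetz}.

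This paper gives such an example. We construct a normal four-dimensional proper algebraic space $X$, or equivalently a Moishezon space, with
\[\dim \IH^2(X)=3,\qquad \dim \IH^4(X)=2.\]
Thus no operator of degree two on $\IH^*(X)$, whatever its origin, has the hard Lefschetz property. The space is quasi-projective outside one point, and near that point it is analytically isomorphic to the toric variety of the cone over an octahedron. Taking products gives counterexamples in all higher dimensions. The space $X$ is singular and is not a scheme, so we do not settle Stanley's conjecture, nor the question for complete varieties or for Moishezon manifolds.

We start with a toric $\P^2$-bundle over $\P^1\times\P^1$, replace its fibers over one curve by cones over a cuspidal curve, and contract two disjoint sections. The replacement does not change the Betti numbers, while each contraction lowers the middle one by one. The tools are classical. Degeneration of a variety to a cone over a divisor goes back to H.~Pinkham \cite{Pinkham} (see \cite{Manetti} for the plane), and its effect on normal bundles is an elementary transformation in the sense of M.~Maruyama \cite{Maruyama}. Contracting subvarieties without regard to projectivity is familiar from the work of H.~Clemens and R.~Friedman on threefolds \cite{Friedman}. The new point is that both sections can be made contractible at once. This is possible because $\P^1\times\P^1$ has line bundles whose sections on an ample curve do not extend to the surface.

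\subsection{Preliminaries and notation}

We work over $\C$ with the analytic topology, and all cohomology has rational coefficients. A \emph{Moishezon space} is a reduced irreducible compact complex space bimeromorphic to a projective variety. By a theorem of M.~Artin, every such space is the analytification of a proper algebraic space \cite{Artin}. For $X$ of dimension $n$ we put $\IH^i(X)=H^{i-n}(X,\IC_X)$, where $\IC_X$ is the simple perverse sheaf extending $\Q[n]$ from the smooth locus.

We call $X$ a \emph{rational homology manifold} if its local homology groups are those of $\C^n$. In this case $\IC_X=\Q_X[n]$, and Poincar\'e duality gives $H^i_A(X)\cong H_{2n-i}(A)$ for a compact analytic subset $A$. Quotients of manifolds by finite groups of holomorphic automorphisms are examples. We use three further standard results.

\begin{enumerate}
\item[(a)] Let $X$ be compact of dimension $n$, and let $U\subset X$ be a rational homology manifold with finite complement. Then $\IH^i(X)$ equals $H^i(U)$ for $i<n$, the image of $H^n_c(U)\to H^n(U)$ for $i=n$, and $H^i_c(U)$ for $i>n$ \cite{GM,BBD}.

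\item[(b)] The hypersurface $z_1^{a_1}+\ldots+z_4^{a_4}=0$, with $a_j\geqslant2$, is a rational homology manifold if $\zeta_1\zeta_2\zeta_3\zeta_4\ne1$ whenever $\zeta_j^{a_j}=1$ and $\zeta_j\neq1$ for all $j$ \cite[\S\S 8, 9]{Milnor}.

\item[(c)] A compact connected submanifold $A$ of a complex manifold can be contracted to a normal point of a complex space if its conormal bundle $L$ is ample. Suppose moreover that $A$ is a hypersurface and that $H^1(A,L^m)=H^1(A,T_A\otimes L^m)=0$ for all $m\geqslant1$. Then a neighborhood of $A$ is isomorphic to a neighborhood of the zero section of $L^{-1}$ \cite[\S\S 3, 4]{Grauert}.
\end{enumerate}

Throughout, $S=\P^1\times\P^1$, with coordinates $(u_0:u_1)$ and $(v_0:v_1)$. Sections of $\O(a,b)$ have degree $a$ in $u$ and degree $b$ in $v$.

\section{A modification of a toric fourfold}

In this section we construct a projective fourfold $Y\to S$ which has the Betti numbers of a $\P^2$-bundle and two disjoint contractible sections. Put
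\[L_1=\O(2,-1),\qquad L_2=\O(2,5),\qquad E=L_1\oplus L_2\oplus\O,\]
and let $P\to S$ be the bundle of lines in $E$. This is a smooth projective toric variety. The projections of $E$ to its summands are linear forms $x,y,z$ with values in $L_1,L_2,\O$, and we use them as homogeneous coordinates on the fibers.

Let $\Gamma\subset S$ be the curve of bidegree $(6,6)$ defined by
\[s=u_0^6f-u_1^6g,\qquad\text{where}\quad f=v_0^6+v_1^6,\quad g=v_0^6-v_1^6.\]
This curve is smooth. Indeed, $f$ and $g$ have no common zero, so the derivatives of $s$ with respect to $u$ vanish only where $u_0=g=0$ or $u_1=f=0$. At such points a derivative with respect to $v$ is nonzero, since $f$ and $g$ have simple zeros.

The equation of $\Gamma$ provides two regular sections on it:
\[c=\frac{g}{u_0^6}=\frac{f}{u_1^6}\in H^0(\Gamma,\O(-6,6)),\qquad \phi=u_0^3u_1^3\,c\in H^0(\Gamma,\O(0,6)).\]
The section $c$ vanishes nowhere, because $g=u_0^6c$ and $f=u_1^6c$ on $\Gamma$. On $\Gamma$ we also have
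\begin{equation}\label{eq_phi}
u_0^3\phi=u_1^3g,\qquad u_1^3\phi=u_0^3f.
\end{equation}
Since $L_2=L_1\otimes\O(0,6)=L_1^7\otimes\O(-12,12)$, the expression
\[q=z^6(y+\phi x)+c^2x^7\]
is a section of $\Sym^7E^\vee\otimes L_2$ over $\Gamma$. It defines a cuspidal curve of degree seven in each fiber of $P$ over $\Gamma$.

We now adjoin $q/s$ to the homogeneous coordinate algebra of $P$. Cover $S$ by affine open sets $V$ on which $\O(1,0)$ and $\O(0,1)$ are trivialized and on which $\phi$ and $c$ extend to regular functions $\tilde\phi$ and $\tilde c$, with $\tilde c$ invertible. If $V$ misses $\Gamma$, take $\tilde\phi=0$ and $\tilde c=1$. Set
\[q_V=z^6(y+\tilde\phi x)+\tilde c^2x^7,\qquad w=q_V/s,\]
and let $\R_V$ be the graded $\O(V)$-subalgebra of $\O(V)[s^{-1}][x,y,z]$ generated by $x,y,z,w$. As $q_V$ does not vanish identically on any fiber over $\Gamma$, we have
\[\R_V\cong\O(V)[x,y,z,w]/(sw-q_V),\qquad \deg w=7.\]
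Changing the choices multiplies $w$ by a unit and adds to it a polynomial in $x,y,z$ with regular coefficients. Hence the $\R_V$ glue to a sheaf of graded algebras $\R\supset\Sym E^\vee$. Define
\[\pi: Y=\Proj\R\longrightarrow S.\]
The sheaf $\O_Y(7)$ is invertible and $\pi$-ample, and over $V$ it is generated by $x^7,y^7,z^7,w$. So $Y$ is a projective fourfold, and it coincides with $P$ over $S\setminus\Gamma$. The strict transforms of the torus-invariant sections $\{x=y=0\}$ and $\{x=z=0\}$ of $P$ are two disjoint sections of $\pi$, given over $V$ by
\[S_0=\{x=y=w=0\},\qquad S_\infty=\{x=z=w=0\}.\]

\begin{Example}\label{Example_bundle}
Two disjoint sections of an actual $\P^2$-bundle over $S$ can never both be contracted to points. The lines joining them form a $\P^1$-bundle, in which the two sections have mutually dual normal bundles. Over any curve of $S$, at most one of these has negative degree. In $P$ the two bundles are $L_2$ and $L_2^{-1}$. In $Y$ the joining line breaks into two components over $\Gamma$, and this obstruction disappears.
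\end{Example}

\begin{Example}\label{Example_local}
Let $\Delta$ be a disc with coordinate $s$, and consider the threefold
\[Y_\Delta=\{sw=z^6y+x^7\}\subset\Delta\times\P(1,1,1,7).\]
Its fibers over $s\neq0$ are planes. The fiber over $0$ is a cone over the curve $z^6y+x^7=0$. It is the disjoint union of $\{z\ne0\}\cong\C^2$, of $\{z=0,\ y\neq0\}\cong\C$, and of the vertex, so it has the Betti numbers of $\P^2$.

The charts $z\neq0$ and $x\neq0$ of $Y_\Delta$ are smooth. The chart $w\ne0$ is an open subset of $\C^3/\mu_7$. The chart $y\neq0$ is the hypersurface $sw=z^6+x^7$, which has one singular point. It is a rational homology manifold by (b) with exponents $(2,2,6,7)$, since $6$ and $7$ are coprime. Thus $Y_\Delta$ is a normal rational homology manifold.
\end{Example}

We can now state the main result.

\begin{Theorem}\label{Theorem_main}
There are bimeromorphic morphisms $Y\to Y'\to X$ of normal compact complex spaces with the following properties.
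\begin{enumerate}
\item The first contracts $S_\infty$ to a point, the second contracts $S_0$ to a point $p$, and both are isomorphisms elsewhere.
\item The variety $Y'$ is projective. In particular, $X$ is a Moishezon space and $X\setminus\{p\}$ is quasi-projective.
\item The germ $(X,p)$ is isomorphic to the germ at the vertex of the affine cone over the Segre embedding of $\P^1\times\P^1\times\P^1$.
\item The intersection cohomology of $X$ is given by
\[\sum_i\dim\IH^i(X)\,t^i=1+3t^2+2t^4+3t^6+t^8.\]
\end{enumerate}
\end{Theorem}

We first compute the cohomology of $Y$ and then show that the two sections are contractible. The proof is completed in the next section.

\subsection{Cohomology of the modified fourfold}

Put $\xi=\frac17c_1(\O_Y(7))\in H^2(Y)$. On a fiber over $S\setminus\Gamma$ this is the class of a line.

\begin{Proposition}\label{Prop_cohomology}
The variety $Y$ is a normal rational homology manifold, and it has only quotient singularities outside $S_\infty$. The ring $H^*(Y)$ is a free $H^*(S)$-module with basis $1,\xi,\xi^2$. In particular,
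\[\sum_i\dim H^i(Y)\,t^i=1+3t^2+4t^4+3t^6+t^8.\]
\end{Proposition}

\begin{proof}
Since $\Gamma$ is smooth, $s$ is part of a system of analytic coordinates near any of its points. Near such a point, replace $y$ by $y+\tilde\phi x$ and $x$ by $\tilde c^{2/7}x$. This identifies $Y$, locally over $S$, with the product of $Y_\Delta$ and a disc. The hypersurface singularity of Example~\ref{Example_local} lies on $S_\infty$, and the first assertion follows.

Every fiber of $\pi$ is a projective surface with the Betti numbers of $\P^2$, and $\xi$ is ample on it. Hence $1,\xi,\xi^2$ restrict to a basis of its cohomology. By proper base change, these classes define an isomorphism
\[\Q_S\oplus\Q_S[-2]\oplus\Q_S[-4]\xrightarrow{\ \sim\ }R\pi_*\Q_Y.\]
Taking cohomology proves the second assertion. The Poincar\'e polynomial of $Y$ is therefore $(1+t^2)^2(1+t^2+t^4)$.
\end{proof}

\subsection{The two sections}

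The section $S_0$ passes through smooth points of the curves $q=0$. The section $\phi$ prescribes the tangent directions at these points, and it has been chosen to make the normal bundle of $S_0$ negative.

\begin{Proposition}\label{Prop_zero_section}
The variety $Y$ is smooth along $S_0$, and the normal bundle $N$ of $S_0\cong S$ is isomorphic to $\O(-1,-1)^{\oplus2}$.
\end{Proposition}

\begin{proof}
On the chart $z=1$ over $V$, the equation of $Y$ reads
\[y=sw-\tilde\phi x-\tilde c^2x^7.\]
So this chart is $V\times\C^2$ with fiber coordinates $x,w$, and $S_0$ is its zero section. The birational map $Y\dashrightarrow P$ is regular on this chart. It induces a map of normal bundles
\[\iota: N\to L_1\oplus L_2,\qquad (x,w)\mapsto(x,\ sw-\tilde\phi x).\]
The map $\iota$ is injective, and the divisor of its determinant is $\Gamma$. Its image consists of the pairs $(a,b)$ such that $b+\phi a$ vanishes on $\Gamma$.

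Now consider the map
\[\mu=\begin{pmatrix}u_0^3&u_1^3\\-u_1^3g&-u_0^3f\end{pmatrix}:\ \O(-1,-1)^{\oplus2}\longrightarrow\O(2,-1)\oplus\O(2,5).\]
By \eqref{eq_phi}, both columns satisfy $b+\phi a=0$ on $\Gamma$. So $\mu=\iota\mu'$ for a map $\mu':\O(-1,-1)^{\oplus2}\to N$. Since $\det\mu=-s$, the determinant of $\mu'$ vanishes nowhere, and $\mu'$ is an isomorphism.
\end{proof}

The section $S_\infty$ passes through the cusps. We contract it by an explicit linear system.

\begin{Proposition}\label{Prop_infinite_section}
The line bundle $M=\O_Y(7)\otimes\pi^*L_2^7$ is globally generated, and an irreducible curve $C\subset Y$ satisfies $M\cdot C=0$ if and only if $C\subset S_\infty$. Consequently, there is a morphism $Y\to Y'$ onto a normal projective variety which contracts $S_\infty$ to a point and is an isomorphism elsewhere.
\end{Proposition}

\begin{proof}
The quotient $\R_7/\Sym^7E^\vee$ is a line bundle on $\Gamma$, locally generated by $q/s$. Since $q/s$ takes values in $L_2\otimes\O(-6,-6)=\O(-4,-1)$, this quotient is $\O(4,1)|_\Gamma$. Twisting by $L_2^7$ gives an exact sequence
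\[0\to\Sym^7(E^\vee\otimes L_2)\to\R_7\otimes L_2^7\to\O(18,36)|_\Gamma\to0.\]
We have $E^\vee\otimes L_2=\O(0,6)\oplus\O\oplus\O(2,5)$. So the first term is a sum of bundles $\O(a,b)$ with $a,b\geqslant0$, which are globally generated and have no $H^1$. The last term is globally generated as well. Hence the middle term is globally generated, and so is the quotient $M$ of its pullback to $Y$.

The section $y^7$ of $M$ has no zeros on $S_\infty$, so $M$ is trivial there. Conversely, suppose that $M\cdot C=0$. Since $M$ is $\pi$-ample, $C$ does not lie in a fiber. Therefore $M\otimes\pi^*\O(-a,-b)$ has negative degree on $C$ whenever $a,b>0$. Applying this to
\[z^7\in H^0\bigl(Y,\ M\otimes\pi^*\O(-14,-35)\bigr),\]
we find that $C$ lies in the divisor $D=\{z=0\}$.

Over $V$, the divisor $D$ is given by $sw=\tilde c^2x^7$. In particular it is reduced and irreducible, and it dominates $S$. Consider on $D$ the rational section $\tau=x^7/s$ of
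\begin{equation}\label{eq_tau}
\O_Y(7)\otimes\pi^*\bigl(L_1^7\otimes\O(-6,-6)\bigr)=M\otimes\pi^*\O(-6,-48).
\end{equation}
Locally $\tau=\tilde c^{-2}w$. So $\tau$ is regular on $D$, and its zero set is $\{z=w=0\}=S_\infty$. The bundle \eqref{eq_tau} has negative degree on $C$, and hence $C\subset S_\infty$.

Let $Y\to Y'$ be the Stein factorization of the morphism defined by $M$. Its fibers are connected, and $S_\infty$ is the only one of positive dimension. By Zariski's main theorem, it is an isomorphism outside $S_\infty$.
\end{proof}

\begin{Proposition}\label{Prop_squares}
In $H^*(Y)$ we have $[S_0]^2=2$ and $[S_\infty]^2=18$.
\end{Proposition}

\begin{proof}
The first number is $c_2(N)=2$, by Proposition~\ref{Prop_zero_section}. The sections $z^7$ and $y^7$ show that $\xi|_{S_0}=0$ and $\xi|_{S_\infty}=-c_1(L_2)$. By Proposition~\ref{Prop_cohomology} we may write
\[[S_0]-[S_\infty]=a\xi^2+\xi\,\pi^*\beta+\pi^*\gamma,\qquad a\in\Q,\ \beta\in H^2(S),\ \gamma\in H^4(S).\]
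Pairing with a fiber gives $a=0$. Pairing with $\xi\,\pi^*\beta'$ gives $\beta\cdot\beta'=c_1(L_2)\cdot\beta'$ for all $\beta'\in H^2(S)$, so $\beta=c_1(L_2)$. Since the two sections are disjoint,
\[[S_0]^2+[S_\infty]^2=\bigl([S_0]-[S_\infty]\bigr)^2=\beta^2=20.\qedhere\]
\end{proof}

\section{Intersection cohomology of the contraction}

It remains to see how a contraction changes the cohomology. The computation is standard, and we include it to make clear that it does not use projectivity.

\begin{Proposition}\label{Prop_contraction}
Let $Z$ be a compact rational homology manifold of complex dimension four. Let $A_1,\ldots,A_m\subset Z$ be disjoint irreducible surfaces with $[A_j]^2\ne0$. Suppose that a morphism of complex spaces $Z\to\bar Z$ contracts the $A_j$ to distinct points and is an isomorphism elsewhere. Then
\[\dim\IH^4(\bar Z)=\dim H^4(Z)-m,\qquad \IH^i(\bar Z)\cong H^i(Z)\quad\text{for }i\neq4.\]
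\end{Proposition}

\begin{proof}
Put $A=\bigcup A_j$ and $U=Z\setminus A$. The groups $H^i_A(Z)\cong H_{8-i}(A)$ vanish for $i<4$, and the groups $H^i(A)$ vanish for $i>4$. The composite
\[\Q^m\cong H^4_A(Z)\xrightarrow{\ \alpha\ }H^4(Z)\xrightarrow{\ \rho\ }H^4(A)\cong\Q^m\]
is the diagonal matrix with entries $[A_j]^2$. Hence $\alpha$ is injective, $\rho$ is surjective, and $H^4(Z)=\operatorname{im}\alpha\oplus\ker\rho$.

The long exact sequences of the pairs $(Z,U)$ and $(Z,A)$ now give $H^i(U)\cong H^i(Z)$ for $i<4$ and $H^i_c(U)\cong H^i(Z)$ for $i>4$. In the sequence of maps
\[H^4_c(U)\to H^4(Z)\to H^4(U),\]
the first has image $\ker\rho$ and the second has kernel $\operatorname{im}\alpha$. So the composite has rank $\dim H^4(Z)-m$. The proposition follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem_main}]
Proposition~\ref{Prop_infinite_section} provides $Y\to Y'$, which is an isomorphism near $S_0$. By Proposition~\ref{Prop_zero_section}, the surface $S_0$ lies in the smooth locus of $Y'$ and has ample conormal bundle. By (c), it can be contracted to a point $p$ of a normal compact complex space $X$. This proves the first two assertions.

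The exceptional divisor of the blow-up of $S_0$ is $\P^1\times\P^1\times\P^1$, with conormal bundle $L=\O(1,1,1)$. For $m\geqslant1$, both $L^m$ and its tensor product with the tangent bundle are sums of ample line bundles, so they have no $H^1$. By (c), the germ $(X,p)$ is obtained by contracting the zero section of $L^{-1}$. This proves the third assertion.

Finally, Proposition~\ref{Prop_squares} allows us to apply Proposition~\ref{Prop_contraction} to $Y\to X$ with $m=2$. Together with Proposition~\ref{Prop_cohomology}, this proves the fourth assertion.
\end{proof}

\section{Properties and consequences of the example}

We first show that the point $p$ has no neighborhood which is a scheme.

\begin{Proposition}\label{Prop_not_scheme}
Every meromorphic function on $X$ which is holomorphic at $p$ is constant.
\end{Proposition}

\begin{proof}
A nonconstant such function would be a rational function on $Y$ which is regular near $S_0$ and constant on $S_0$. Its other level sets would give infinitely many prime divisors disjoint from $S_0$. We show that $D=\{z=0\}$ is the only such divisor.

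Let $G$ be a prime divisor disjoint from $S_0$, and write $[G]=m\xi+\pi^*\beta$. Restricting to $S_0$ gives $\beta=0$. Intersecting with a line in a general fiber gives $m\geqslant0$, and $m\ne0$ because $Y$ is projective.

For general $v$, put $\ell=\P^1\times\{v\}$ and identify both $L_1|_\ell$ and $L_2|_\ell$ with $\O(2)$. For $\lambda\in\C$, the equations $z=0$ and $y=\lambda x$ define a section of $\pi$ over $\ell\setminus\Gamma$. Let $C\subset D$ be its closure. The curve $C$ misses $S_\infty$, so $\tau$ trivializes the bundle \eqref{eq_tau} on it. This gives
\[7\xi\cdot C=6-14<0.\]
The divisor $G$ is $\Q$-Cartier near $C$, since $Y$ has only quotient singularities there. As $G\cdot C<0$, it contains $C$. These curves sweep out a dense subset of $D$, and hence $G=D$.
\end{proof}

The example also has a formulation within projective geometry.

\begin{Corollary}
There is a normal projective fourfold with no primitive intersection cohomology in degree four whose smooth locus contains $\P^1\times\P^1$ with normal bundle $\O(-1,-1)^{\oplus2}$.
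\end{Corollary}

\begin{proof}
Take $Y'$. Proposition~\ref{Prop_contraction} with $m=1$ gives $\dim\IH^2(Y')=\dim\IH^4(Y')=3$. By the hard Lefschetz theorem, multiplication by any ample class is an isomorphism between these two groups.
\end{proof}

\begin{Remark}
In dimension four, contracting disjoint surfaces of positive self-intersection cannot give a larger gap. Let $Z$ be a projective rational homology fourfold with Betti numbers $b_i$. By the Hodge--Riemann relations, the intersection form on real classes of type $(2,2)$ has $h^{2,2}-h^{1,1}+1\leqslant b_4-b_2+1$ positive eigenvalues. So $Z$ contains at most $b_4-b_2+1$ such surfaces, and $Y$ attains this bound.
\end{Remark}

In higher dimensions the gap is unbounded.

\begin{Corollary}
For every $n\geqslant5$ and every integer $K$, there is a normal Moishezon space $X_n$ of dimension $n$ with
\[\dim\IH^{n-2}(X_n)-\dim\IH^n(X_n)\geqslant K.\]
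\end{Corollary}

\begin{proof}
Take $X_n=X\times Z$, where $Z\subset\P^{n-3}$ is a smooth hypersurface of degree $d$. The Poincar\'e polynomial of $Z$ is $\sum_{j=0}^{n-4}t^{2j}+b\,t^{n-4}$, where $b\to\infty$ as $d\to\infty$. By the K\"unneth formula and Theorem~\ref{Theorem_main},
\[\dim\IH^{n-2}(X_n)-\dim\IH^n(X_n)=(3-2)\,b+C_n,\]
where $C_n$ does not depend on $d$.
\end{proof}

\end{document}
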